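\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\;}

\title{The Misspecification-Averse Newsvendor under Every Transport Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Problem definition:} A newsvendor has estimates of the mean and variance of demand but does not fully trust them. She considers all demand distributions and penalizes each by its optimal-transport cost to the mean-variance ambiguity set. Liu, Chen, Wang, and Wang found her optimal order for the quadratic cost and for total variation. We solve the problem for every lower semicontinuous transport cost.

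\noindent\textbf{Methodology/results:} The optimal value is the maximum of an explicit quasi-concave function of one variable, and the positive optimal orders are exactly the intercepts of certain supporting lines. For convex costs the solution reduces to a \emph{tangent rule}, a closed form in the order and profit of the model without misspecification. We determine exactly which costs and which ambiguity sets obey this rule. We also solve the power costs $|u-v|^r$ for all $r>0$, in closed form except for one regime with $r<1$, which needs a scalar equation.

\noindent\textbf{Managerial implications:} Under the quadratic cost, more trust in the estimates never lowers the order. Among convex or concave costs of the distance moved, this property holds if and only if the elasticity of the cost avoids the interval $(1/2,1)$. For power costs it therefore fails exactly when $1/2<r<1$.
\end{abstract}

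\section{Introduction}

Inventory decisions are often based on two numbers, the mean and the variance of demand. Scarf (1958) showed how to order against the worst distribution consistent with them. The two numbers are themselves estimated, and demand may shift after the estimate is made. The true distribution can then lie outside Scarf's ambiguity set, a possibility known as \emph{misspecification}.

Liu, Chen, Wang, and Wang (2024), hereafter LCWW, hedge against this possibility by letting nature leave the ambiguity set at a price proportional to a quadratic transport cost. Their main result (their Theorem~2) gives the optimal order in closed form and shows that it increases with the newsvendor's confidence in the ambiguity set.

The transport cost expresses which errors the newsvendor fears. A quadratic cost makes small shifts of every demand realization cheap. A concave cost makes a rare collapse of demand relatively cheap, and a state-dependent cost allows some demand levels to be less reliable than others. We ask what the optimal order is for an arbitrary cost, and which features of the quadratic solution survive.

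\subsection{Summary of Main Contributions}

\head{Solution for every transport cost.} Theorem~\ref{thm:main} describes the optimal value, all optimal orders, and a worst-case distribution. The cost need not be convex, symmetric, monotone, continuous, or finite. The worst case in the ambiguity set has at most four atoms, and four can be necessary.

\head{Closed forms and their exact scope.} Theorem~\ref{thm:tangent} gives one formula for all convex costs and a large class of ambiguity sets, and shows that neither hypothesis can be weakened. Theorem~\ref{thm:power} solves all power costs, joining the cases $r=2$ and $r=0$ (total variation) treated by LCWW.

\head{A sharp threshold for monotonicity.} Theorem~\ref{thm:mono} identifies the convex or concave costs for which the order always increases with confidence. The answer is an elasticity condition with critical values $1/2$ and $1$.

\head{Performance guarantee.} As a by-product we obtain an out-of-sample bound valid for every sample size and without tail assumptions (Proposition~\ref{prop:sample}).

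\subsection{Related Works}

\head{Newsvendor with moment condition.} Scarf's rule has been extended in many directions, including asymmetry (Natarajan et al.\ 2018) and higher moments (Das et al.\ 2021). The standard tool, which we also use, is duality for moment problems (Isii 1962, Smith 1995). For an increasing transform of demand, our optimal value is a worst-case distorted utility. Li et al.\ (2026) study such functionals under mean-variance information, and derive first-order conditions and extremal distributions for locally Lipschitz utilities. Our conditions are global, need only lower semicontinuity, and determine the order as well as the value. The device of replacing part of a quantile function by its average, used in Theorem~\ref{thm:tangent}(iii), is the concentration operation of Pesenti et al.\ (2025).

\head{Newsvendor with statistical distance.} Rahimian et al.\ (2019) and Lee et al.\ (2021) solve the newsvendor problem over total variation and Wasserstein balls around a single distribution. Singh and Zhang (2020) intersect a Wasserstein ball with moment constraints. The reduction of a transport penalty to a pointwise minimization is known in great generality (Blanchet and Murthy 2019, Gao and Kleywegt 2023, Zhang et al.\ 2025).

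\head{Model misspecification.} The decision criterion comes from Cerreia-Vioglio et al.\ (2025) and Liu et al.\ (2023). Its newsvendor version, and its interpretation as a transform of demand, are due to LCWW.

\subsection{Research Gaps}

LCWW compute the worst-case profit of each order case by case and then optimize. This relies on the explicit form of the quadratic cost. We instead characterize saddle points directly. To our knowledge, the penalized mean-variance model has not previously been solved for general costs, and the tangent rule and the monotonicity threshold are new.

\subsection{Notation}

Let $\cP$ be the set of probability distributions on $\R_+$, with the weak topology. We write $G^{-1}$ for the quantile function of $G$, $\delta_v$ for a point mass, and $\id$ for the map $v\mapsto v$. Monotonicity is meant in the weak sense. All proofs not given in the text are in the E-Companion.

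\section{Model}

With price $p$ and unit cost $c\in(0,p)$, an order $q$ earns $\pi(q,v)=p\min\{q,v\}-cq$ when demand is $v$. The profit margin is $\kappa=(p-c)/p$. Unless stated otherwise, the ambiguity set is
\[
\cA=\{G\in\cP:\ \E_G[v]=\mu,\ \E_G[v^2]=\mu^2+\sigma^2\},\qquad \mu,\sigma>0 .
\]
Put
\[
v_-=\mu-\sigma\sqrt{\frac{1-\kappa}{\kappa}},\qquad v_+=\mu+\sigma\sqrt{\frac{\kappa}{1-\kappa}} .
\]
Scarf's problem $\max_{q\ge0}\inf_{G\in\cA}\E_G[\pi(q,v)]$ has value $\Pi_\infty=(p-c)\max\{v_-,0\}$. If $v_->0$, its solution is $q_\infty=(v_-+v_+)/2$.

A \emph{transport cost} is a lower semicontinuous function $\gamma:\R_+^2\to[0,\infty]$ with $\gamma(v,v)=0$. Let $d_\gamma(F,G)$ be the infimum of $\E[\gamma(u,v)]$ over couplings of $u\sim F$ and $v\sim G$. For a confidence index $\alpha>0$, the newsvendor solves
\begin{equation}\label{eq:model}
\Pi^\star=\max_{q\ge0}J(q),\qquad J(q)=\inf_{F\in\cP,\ G\in\cA}\big\{\E_F[\pi(q,u)]+\alpha\,d_\gamma(F,G)\big\}.
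\end{equation}
We call $\gamma$ a \emph{displacement cost} if $\gamma(u,v)=h(|u-v|)$ for an increasing function $h$. The main model of LCWW is $h(z)=z^2$. Throughout, $a=\alpha/p$.

\section{Decision Criterion via Distributional Transform}

Nature can either leave a demand realization alone or pay to lower it. The outcome of the second option is described by
\[
\varphi(v)=\min_{u\ge0}\{u+a\,\gamma(u,v)\}.
\]

\begin{theorem}[\textsc{Order-Free Transform}]\label{thm:transform}
For every $q\ge0$ and $G\in\cP$,
\[
\inf_{F\in\cP}\{\E_F[\pi(q,u)]+\alpha\,d_\gamma(F,G)\}=\E_G[\pi(q,\varphi(v))].
\]
The function $\varphi$ is lower semicontinuous with $0\le\varphi\le\id$, and every such function arises from some transport cost. For a displacement cost, $\varphi$ is increasing and $\varphi-\id$ is decreasing. Moreover,
\begin{equation}\label{eq:phi}
\varphi(v)=\int_0^v\min\{1,ah'(z)\}\,dz\ \text{ if $h$ is convex},\qquad
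\varphi(v)=\min\{v,ah(v)\}\ \text{ if $h$ is concave},
\end{equation}
where $h'=\infty$ outside the domain of $h$.
\end{theorem}

The identity is an instance of the pointwise reduction cited above. What matters here is that $\varphi$ does not depend on $q$, whereas LCWW state their transform separately for small and large orders. We can therefore work with
\[
V(q)=J(q)/p=\inf_{G\in\cA}f(q,G),\qquad f(q,G)=\E_G[\min\{q,\varphi(v)\}]-(1-\kappa)q .
\]
The function $V$ is concave and Lipschitz, vanishes at $0$, and tends to $-\infty$. Hence an optimal order exists, and $0$ is optimal exactly when $\Pi^\star=0$. Since $\varphi\le\id$, we have $\Pi^\star\le\Pi_\infty$. In particular, $0$ is optimal whenever $v_-\le0$.

\section{Optimal Solution and Sensitivity Analysis}

\subsection{Analytical Solution}

Optimal orders turn out to be the heights of parabolas that touch $\varphi$ from below.

\begin{definition}
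A \emph{certificate} is a pair $(P,H)$, where $P(v)=q-\lambda(v-w)^2$ with $q,\lambda,w>0$ and $H\in\cP$, such that
\begin{enumerate}
\item[(a)] $P\le\varphi$ on $\R_+$, with equality $H$-almost surely;
\item[(b)] $\kappa H+(1-\kappa)\delta_w\in\cA$.
\end{enumerate}
We call $q$ the \emph{height} and $w$ the \emph{vertex}.
\end{definition}

To locate the certificates, define for $w,\xi\ge0$
\[
m_w(\xi)=\min\{\varphi(v):v\ge0,\ (v-w)^2\le\xi\},\qquad \xi(w)=\frac{\sigma^2+(w-\mu)^2}{\kappa},
\]
and let $\check m_w$ be the greatest convex minorant of $m_w$ on $\R_+$.

\begin{theorem}[\textsc{Optimal Solution: Every Transport Cost}]\label{thm:main}
For every transport cost, $w\mapsto\check m_w(\xi(w))$ is quasi-concave and
\begin{equation}\label{eq:value}
\Pi^\star=(p-c)\max_{0\le w\le v_+}\check m_w(\xi(w)).
\end{equation}
For $q>0$, the following are equivalent.
\begin{enumerate}
\item[(i)] The order $q$ is optimal.
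\item[(ii)] For some maximizer $w$ in \eqref{eq:value}, $q$ is the value at $0$ of a line supporting $\check m_w$ at $\xi(w)$.
\item[(iii)] There is a certificate $(P,H)$ of height $q$.
\end{enumerate}
In (iii), $H$ can be chosen with at most three atoms, $\Pi^\star=(p-c)\E_H[\varphi]$, and $\kappa H+(1-\kappa)\delta_w$ minimizes $f(q,\cdot)$ over $\cA$.
\end{theorem}

When $v_->0$, Scarf's solution corresponds to $H=\delta_{v_-}$ and the parabola
\[
P_\infty(v)=v-\frac{(v-v_-)^2}{2(v_+-v_-)},
\]
which has vertex $v_+$ and height $q_\infty$.

\begin{remark}[\textsc{Four atoms can be necessary}]
Take a parabola $P$ strictly below $\id$ on $\R_+$ and three points left of its vertex $w$ at which $P>0$. Let $\varphi=P$ at these points and $\varphi=\id$ elsewhere. Let $H$ charge all three points, and define $\mu,\sigma$ by (b). By Lemma~\ref{lem:cert}(iii), every certificate has vertex $w$ and a distribution on the same three points. The moments then force this distribution to be $H$.
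\end{remark}

\subsection{Closed Forms}

For convex transforms there is a formula that also holds for other ambiguity sets. In the next theorem, $\cA\subseteq\cP$ is any nonempty set with bounded means and $\cK$ is its closed convex hull. Let $q_\infty$ and $\Pi_\infty$ be an optimal order and the optimal value without misspecification, and put
\[
v^\star=\Pi_\infty/(p-c).
\]
We assume $v^\star>0$, since otherwise $0$ is optimal for every cost.

\begin{theorem}[\textsc{Tangent Rule}]\label{thm:tangent}
For convex $\varphi$ and $s\in\partial\varphi(v^\star)$, consider the order
\begin{equation}\label{eq:tangent}
q=\varphi(v^\star)+s\,(q_\infty-v^\star).
\end{equation}
\begin{enumerate}
\item[(i)] For every ambiguity set, this order satisfies $J(q)\ge(p-c)\varphi(v^\star)$.
\item[(ii)] The following are equivalent:
\begin{enumerate}
\item[(A)] some $G\in\cK$ has $G^{-1}=v^\star$ on $(0,\kappa)$;
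\item[(B)] for every convex $\varphi$, every order \eqref{eq:tangent} is optimal;
\item[(C)] $\Pi^\star=(p-c)\varphi(v^\star)$ for every convex $\varphi$;
\item[(D)] $\Pi^\star=(p-c)\varphi(v^\star)$ for one strictly convex $\varphi$.
\end{enumerate}
\item[(iii)] Condition (A) holds if $\cK$ is the closure of a set closed under mean-preserving contractions. This includes the mean-variance set. For that set $v^\star=v_-$, and for convex $\varphi$ the orders \eqref{eq:tangent} are the only optimal ones.
\item[(iv)] Conversely, fix $p$, $c$ and $\varphi$. If $\Pi^\star=(p-c)\varphi(v_-)$ for all mean-variance sets with $v_->0$, then $\varphi$ is convex.
\end{enumerate}
\end{theorem}

In words, one draws the tangent to $\varphi$ at $v^\star$ and evaluates it at $q_\infty$. By Jensen's inequality, part (iii) covers every set defined by a mean, a support interval, and upper bounds on expectations of convex functions. For example, take mean $\mu$ and $\E|v-\mu|\le\delta<2\kappa\mu$. Then $q_\infty=\mu$ and $v^\star=\mu-\delta/(2\kappa)$, so $\varphi(v^\star)+s\delta/(2\kappa)$ is optimal for every convex $h$.

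We return to the mean-variance set and solve the power costs.

\begin{theorem}[\textsc{Optimal Solution: Power Costs}]\label{thm:power}
Let $h(z)=z^r$ with $r>0$, and let $v_->0$. The optimal order $q^\star$ is unique.
\begin{enumerate}
\item[(i)] If $r\ge1$, then
\[
q^\star=\begin{cases}
a\,v_-^{r-1}\big(v_-+r(q_\infty-v_-)\big)&\text{if }ar\,v_-^{r-1}\le1,\\[1mm]
q_\infty-(1-1/r)(ar)^{-1/(r-1)}&\text{otherwise},
\end{cases}
\]
where the subtracted term is $0$ for $r=1$.
\item[(ii)] If $r<1$, put $\rho=2(1-r)/(2-r)$. Let $(x,w_0)=(v_-,v_+)$ if $v_-\ge\rho v_+$. Otherwise let $x=\rho w_0$, where $w_0$ is the positive root of
\begin{equation}\label{eq:w0}
(1-\kappa)(1-\rho)w^2+\rho\mu w=\mu^2+\sigma^2 .
\end{equation}
Let $\tau$ be the positive root of $(2-r)\tau^2-2(1-r)v_+\tau-rv_-^2=0$, and define
\[
C=x^{r-1}\Big(x+\frac{r(w_0-x)}2\Big),\quad
\underline a=\frac{w_0+\sqrt{(2-r)x(x-\rho w_0)/r}}{2C},\quad
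\overline a=\frac{(v_+-\tau)\tau^{1-r}}{r(v_+-v_-)} .
\]
Then $q^\star=aC$ for $a\le\underline a$, and $q^\star=q_\infty$ for $a\ge\overline a$. For $\underline a<a<\overline a$ and $s\in(\frac r{2-r},r)$, put
\[
t=\Big(\frac{ar}s\Big)^{\frac1{1-r}},\quad D=\frac{2t(r-s)}{r(1-s)^2},\quad y=t-(1-s)D,\quad w=t+sD .
\]
The system
\begin{equation}\label{eq:s}
\sigma^2+(\mu-y)(\mu-t)=(1-\kappa)sD^2,\qquad (\mu-t)(w-\mu)\le\sigma^2\le(\mu-y)(w-\mu)
\end{equation}
has a solution $s$, and any solution gives $q^\star=(y+w)/2$.
\end{enumerate}
\end{theorem}

For $r=2$, part (i) gives $av_-v_+$ if $2av_-\le1$ and $q_\infty-1/(4a)$ otherwise. This is the formula in Theorem~2 of LCWW.

\subsection{Sensitivity and its Implications}

LCWW observe that the quadratic cost leads to an order below Scarf's, and that the order eventually falls as the price rises. The second effect holds in the limit for all power costs: by Theorem~\ref{thm:power}, as $p\to\infty$ with $c$ and $\alpha$ fixed, $q^\star$ vanishes at rate $p^{-1/2}$ for $r\ge1$ and at rate $p^{-1}$ for $r<1$. The first holds for all displacement costs.

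\begin{proposition}[\textsc{Comparison with Scarf's Order}]\label{prop:scarf}
For a displacement cost and $v_->0$, every optimal order is at most $q_\infty$.
\end{proposition}

State-dependent costs can reverse this comparison. Suppose that demands $v\le1$ can be moved to $0$ for free and that no other move is allowed. Then $\varphi(v)=v\mathbf 1\{v>1\}$. For $\kappa=1/2$, $\mu=8$ and $\sigma^2=27$, the pair $P(v)=9-(v-13)^2/16$, $H=(\delta_1+\delta_5)/2$ is a certificate. By Lemma~\ref{lem:cert}, the unique optimal order is $9$, although $q_\infty=8$.

We now turn to the dependence on $\alpha$. Let $q^\star_\alpha$ be the smallest optimal order. Where $0<h(z)<\infty$, define the \emph{elasticity} $e(z)=zh'_+(z)/h(z)$, with $h'_+$ the right derivative.

\begin{theorem}[\textsc{Sensitivity to Confidence}]\label{thm:mono}
Consider a displacement cost with $h$ convex or concave. Then $q^\star_\alpha$ is increasing in $\alpha$ for all $p,c,\mu,\sigma$ if and only if $e$ takes no value in $(1/2,1)$. In particular, for $h(z)=z^r$ monotonicity holds if and only if $r\le1/2$ or $r\ge1$.
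\end{theorem}

For an example of failure, let $h(z)=10+z$ for $z>0$, a fixed charge plus a linear charge. For $a<1$, $\varphi$ has a kink at $b=10a/(1-a)$. Suppose that the certificate touches both linear pieces. The contact points are then $b\pm(1-a)D/2$, the vertex is $b+(1+a)D/2$, and
\[
q^\star_\alpha=b+\frac{aD}2,\qquad \frac{D^2}4=\frac{\sigma^2+(\mu-b)^2}{(1-a)^2+4a(1-\kappa)} .
\]
Take $p=100$, $c=1$, $\mu=31$ and $\sigma=1$. The masses at the contact points are positive for both $\alpha=75$ and $\alpha=75.3$, and the order falls from about $33.49$ to about $33.29$.

\section{Performance Guarantee}

Let $\hat G$ be the empirical distribution of $N$ independent draws from any $G_0\in\cP$, and let $\hat\mu$ be its mean. Let $\hat q_\alpha$ and $\hat\Pi_\alpha$ solve \eqref{eq:model} for the mean and variance of $\hat G$.

\begin{proposition}[\textsc{Finite-Sample Guarantee}]\label{prop:sample}
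For a displacement cost, every $N\ge1$ and every $\eta\in(0,1)$, the following holds with probability at least $1-\eta$, simultaneously for all $\alpha>0$ and $F\in\cP$:
\[
\E_F[\pi(\hat q_\alpha,u)]\ \ge\ \hat\Pi_\alpha-p\,\hat q_\alpha\sqrt{\frac{\log(2/\eta)}{2N}}-\alpha\,d_\gamma(F,G_0).
\]
Moreover, $\hat q_\alpha\le p\hat\mu/c$.
\end{proposition}

The estimation term is thus of order $N^{-1/2}$ whenever $G_0$ has a finite mean. Theorem~3 of LCWW assumes sub-Gaussian demand and large $N$, and its estimation term is of order $N^{-1/4}$ when there is no distribution shift.

\section{Extensions}

\subsection{Other Measures of Dispersion}

Let $\psi$ be strictly convex and continuously differentiable on $\R_+$, with $\psi(v)/v\to\infty$. Replace the variance constraint by $\E_G[\psi]=b$, where $b>\psi(\mu)$. The choice $\psi(v)=v^k$ with $k>1$ gives the ambiguity sets of Das et al.\ (2021).

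\begin{proposition}\label{prop:psi}
Theorem~\ref{thm:main} holds for this ambiguity set with three changes. The square $(v-w)^2$ is replaced by $\Delta(v,w)=\psi(v)-\psi(w)-\psi'(w)(v-w)$. The numerator of $\xi(w)$ is replaced by $b-\psi(w)-\psi'(w)(\mu-w)$. The variable $w$ ranges over $\R_+$.
\end{proposition}

\subsection{Misspecification Measured by the Gelbrich Distance}

LCWW remark that the Gelbrich distance does not lead to an analytical solution. For its square, a certificate provides one.

\begin{proposition}\label{prop:gelbrich}
Replace the transport penalty in \eqref{eq:model} by $\alpha\{(\mu_F-\mu)^2+(\sigma_F-\sigma)^2\}$, where $\mu_F$ and $\sigma_F$ are the mean and standard deviation of $F$. The optimal value equals that for $h(z)=z^2$, and every order that is optimal for $h(z)=z^2$ remains optimal.
\end{proposition}

\section{Conclusion}

The single-product misspecification-averse newsvendor problem can be solved for every transport cost. Convex costs obey a tangent rule. Other costs may require the one-dimensional search of Theorem~\ref{thm:main}, and they can behave quite differently from the quadratic cost. Two questions remain open.

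\head{Monotonicity for other costs.} Theorem~\ref{thm:main} determines the order when $h$ is neither convex nor concave, but we have not characterized when that order is monotone in $\alpha$.

\head{Several products.} We have not treated costs or covariance constraints that couple several products.

\section*{References}
{\small\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Blanchet, J., K. Murthy. 2019. Quantifying distributional model risk via optimal transport. \emph{Math. Oper. Res.} 44(2).
\item Cerreia-Vioglio, S., L. P. Hansen, F. Maccheroni, M. Marinacci. 2025. Making decisions under model misspecification. \emph{Rev. Econom. Stud.}
\item Das, B., A. Dhara, K. Natarajan. 2021. On the heavy-tail behavior of the distributionally robust newsvendor. \emph{Oper. Res.} 69(4).
\item Gao, R., A. Kleywegt. 2023. Distributionally robust stochastic optimization with Wasserstein distance. \emph{Math. Oper. Res.} 48(2).
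\item Gelbrich, M. 1990. On a formula for the $L^2$ Wasserstein metric between measures on Euclidean and Hilbert spaces. \emph{Math. Nachr.} 147.
\item Isii, K. 1962. On sharpness of Tchebycheff-type inequalities. \emph{Ann. Inst. Statist. Math.} 14.
\item Lee, S., H. Kim, I. Moon. 2021. A data-driven distributionally robust newsvendor model with a Wasserstein ambiguity set. \emph{J. Oper. Res. Soc.} 72(8).
\item Li, Z., Y. Peng, H. Shao, C.-P. Teo. 2026. Extreme-case distorted utility under moment ambiguity. arXiv:2606.24294.
\item Liu, F., Z. Chen, R. Wang, S. Wang. 2024. Newsvendor under ambiguity and misspecification. arXiv:2405.07008.
\item Liu, F., Z. Chen, S. Wang. 2023. Globalized distributionally robust counterpart. \emph{INFORMS J. Comput.} 35(5).
\item Massart, P. 1990. The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Ann. Probab.} 18(3).
\item Natarajan, K., M. Sim, J. Uichanco. 2018. Asymmetry and ambiguity in newsvendor models. \emph{Management Sci.} 64(7).
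\item Pesenti, S., Q. Wang, R. Wang. 2025. Optimizing distortion riskmetrics with distributional uncertainty. \emph{Math. Programming}.
\item Rahimian, H., G. Bayraksan, T. Homem-de-Mello. 2019. Controlling risk and demand ambiguity in newsvendor models. \emph{Eur. J. Oper. Res.} 279(3).
\item Scarf, H. 1958. A min-max solution of an inventory problem. \emph{Studies in the Mathematical Theory of Inventory and Production}, 201--209.
\item Singh, D., S. Zhang. 2020. Distributionally robust newsvendor with moment constraints. arXiv:2010.16369.
\item Sion, M. 1958. On general minimax theorems. \emph{Pacific J. Math.} 8(1).
\item Smith, J. E. 1995. Generalized Chebychev inequalities: Theory and applications in decision analysis. \emph{Oper. Res.} 43(5).
\item Zhang, L., J. Yang, R. Gao. 2025. A short and general duality proof for Wasserstein distributionally robust optimization. \emph{Oper. Res.} 73(4).
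\end{list}}

\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{EC.\arabic{section}}
\begin{center}\Large\bf E-Companion\end{center}

\section{Technical Lemmas}

Write $V^\star=\Pi^\star/p$. We use the following case of the minimax theorem (Sion 1958). Let $\cK\subseteq\cP$ be convex and compact. If $f$ is concave and continuous in $q$, and affine and lower semicontinuous in $G$, then
\[
\sup_{q\ge0}\min_{G\in\cK}f(q,G)=\min_{G\in\cK}\sup_{q\ge0}f(q,G).
\]
Our $f$ has these properties, because $\min\{q,\varphi\}$ is bounded and lower semicontinuous. We also use the elementary bound
\begin{equation}\label{eq:upper}
f\big(q,\kappa H+(1-\kappa)H'\big)\le\kappa\,\E_H[\varphi]\qquad(q\ge0,\ H,H'\in\cP),
\end{equation}
obtained by bounding $\min\{q,\varphi\}$ by $\varphi$ under $H$ and by $q$ under $H'$.

Call $P(v)=q-\lambda(v-w)^2$ with $q,\lambda,w\ge0$ \emph{admissible} if $P\le\varphi$ on $\R_+$. For every $G\in\cA$,
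\begin{equation}\label{eq:B}
B(P):=\kappa\big(q-\lambda\xi(w)\big)=\E_G[P]-(1-\kappa)q .
\end{equation}

\begin{lemma}\label{lem:cert}
\begin{enumerate}
\item[(i)] An admissible $P$ of height $q$ satisfies $V(q)\ge B(P)$.
\item[(ii)] A certificate $(P,H)$ has optimal height, and $V^\star=B(P)=\kappa\E_H[\varphi]$. Its vertex satisfies $w\le v_+$.
\item[(iii)] If $(P,H)$ and $(\tilde P,\tilde H)$ are certificates, then they have the same vertex, and $\tilde P=\varphi$ $H$-almost surely.
\item[(iv)] If $\varphi$ is increasing, the distribution $H$ of a certificate is carried by $[0,w]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $P\le\min\{q,\varphi\}$ and \eqref{eq:B}.

For (ii), apply \eqref{eq:B} to $G=\kappa H+(1-\kappa)\delta_w$. This gives $B(P)=\kappa\E_H[P]=\kappa\E_H[\varphi]$, which bounds $V^\star$ from above by \eqref{eq:upper}. Now use (i). Moreover,
\[
\sigma^2\ge(1-\kappa)(w-\mu)^2+\kappa(\E_H[v]-\mu)^2=\frac{1-\kappa}{\kappa}(w-\mu)^2,
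\]
so $w\le v_+$.

For (iii), let $\tilde q$ be the height of $\tilde P$. The same $G$ gives
\[
\kappa\E_H[\varphi]=B(\tilde P)=\kappa\E_H[\tilde P]+(1-\kappa)\big(\tilde P(w)-\tilde q\big).
\]
Since $\tilde P\le\varphi$ and $\tilde P(w)\le\tilde q$, both claims follow.

For (iv), every $v>w$ satisfies $P(v)<P(w)\le\varphi(w)\le\varphi(v)$.
\end{proof}

\begin{lemma}\label{lem:exist}
Every optimal order $q>0$ is the height of a certificate whose $H$ has at most three atoms.
\end{lemma}

\begin{proof}
\emph{Step 1: a saddle point.} Let $\bar\cA$ be the set of distributions in $\cP$ with mean $\mu$ and variance at most $\sigma^2$. It is convex and compact, since bounded second moments give tightness and uniform integrability. The distributions
\[
G_M=(1-\mu/M)\delta_0+(\mu/M)\delta_M,\qquad M\ge\mu,
\]
have mean $\mu$ and realize every variance in $[0,\infty)$. For $G\in\bar\cA$ and $\epsilon\in(0,1)$, some mixture $(1-\epsilon)G+\epsilon G_M$ therefore lies in $\cA$. So $\cA$ is dense in $\bar\cA$ in total variation, and $V=\min_{G\in\bar\cA}f(\cdot,G)$.

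The minimax theorem gives $G^\star\in\bar\cA$ with $\sup f(\cdot,G^\star)=V^\star$. Hence $G^\star$ minimizes $f(q,\cdot)$, and $q$ maximizes $f(\cdot,G^\star)$. The one-sided derivatives at $q$ yield
\begin{equation}\label{eq:foc}
G^\star(\varphi>q)\le1-\kappa\le G^\star(\varphi\ge q).
\end{equation}

\emph{Step 2: a parabola.} Put $g=(q-\varphi)^+$. Then $G^\star$ maximizes $\E_G[g]$ over $\bar\cA$. The supremum of $\E_G[g]$ over distributions with prescribed first two moments is a bounded concave function of those moments. The point $(\mu,\mu^2+\sigma^2)$ is interior to its domain, so it has a supergradient there. Testing the supergradient inequality on point masses gives a polynomial $Q$ of degree at most two such that
\[
Q\ge g\ \text{ on }\R_+,\qquad \E_G[Q]=\E_{G^\star}[g]\ \text{ for all }G\in\cA .
\]
The coefficient $\lambda$ of $v^2$ is nonnegative because $Q\ge0$ on $\R_+$. Thus
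\[
\E_{G^\star}[g]\le\E_{G^\star}[Q]=\E_{G^\star}[g]-\lambda\big(\sigma^2-\mathrm{Var}(G^\star)\big).
\]
It follows that $Q=g$ $G^\star$-almost surely, and that $G^\star\in\cA$ if $\lambda>0$.

By \eqref{eq:foc}, $G^\star(g=0)>0$, so $Q$ has a zero $w\ge0$. Since $Q(0)\ge g(0)=q>0$, this zero is interior. Hence $Q(v)=\lambda(v-w)^2$ with $\lambda,w>0$, and $P=q-Q$ is admissible.

\emph{Step 3: the distribution $H$.} The restriction of $G^\star$ to $\{\varphi\ge q\}$ is carried by $\{w\}$. By \eqref{eq:foc}, $\varphi(w)\ge q$ and $G^\star=\kappa H+(1-\kappa)\delta_w$ for some $H\in\cP$. Away from $w$ we have $\varphi<q$ almost surely, and so $P=\varphi$ there. If $H$ charges $w$, then $G^\star(\{w\})>1-\kappa$, and \eqref{eq:foc} forces $\varphi(w)=q=P(w)$. So $(P,H)$ is a certificate.

Finally, $(\E_H[v],\E_H[v^2])$ lies in the convex hull of $\{(v,v^2):v\ge0,\ P(v)=\varphi(v)\}$. By Carath\'eodory's theorem, three atoms suffice.
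\end{proof}

From now on, all certificates are taken with finitely many atoms.

\begin{lemma}\label{lem:concave}
Let $h\not\equiv0$ be concave and let $v_->0$. The optimal order is unique, positive, and continuous in $a$, and all certificates have the same parabola $P$. At every atom $x>0$ of $H$, $\varphi$ is differentiable and $\varphi'(x)=P'(x)$.
\end{lemma}

\begin{proof}
The function $\varphi=\min\{\id,ah\}$ is concave, increasing, and positive on $(0,\infty)$. A concave function is differentiable at any interior point where a smooth minorant touches it. This proves the last claim.

By Cantelli's inequality, $\sup_{G\in\cA}G([0,v_-/2))<\kappa$. Hence $V(q)>0$ for $q=\varphi(v_-/2)$, and all optimal orders are positive.

Fix a certificate $(P,H)$. We have $H\ne\delta_w$ because $\sigma>0$, and $H\ne\delta_0$ because $v_->0$. So either $H$ has an atom outside $\{0,w\}$, or it charges both $0$ and $w$. By Lemma~\ref{lem:cert}(iii), any other certificate parabola has vertex $w$. In the first case it shares a value and a slope with $P$ at that atom. In the second case it shares the values at $0$ and $w$. Either way it equals $P$, and uniqueness follows from Lemma~\ref{lem:exist}.

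For $a'<a$ we have $\varphi_{a'}\le\varphi_a\le(a/a')\varphi_{a'}$, where the subscript shows the parameter. So $V$ depends continuously on $a$, uniformly in $q$. Its unique maximizer lies in $[0,\mu/(1-\kappa)]$ and is therefore continuous in $a$.
\end{proof}

\begin{lemma}\label{lem:power}
Let $0<r<1$ and $a>0$, and let a quadratic $P$ be tangent to $av^r$ at $x>0$. Then $P(v)\le av^r$ on $\R_+$ if and only if $P(0)\le0$. In that case $x$ is the only positive point of equality.
\end{lemma}

\begin{proof}
Put $k(v)=av^r-P(v)$. Then $k(v)=(v-x)^2\int_0^1(1-\theta)\,k''(x+\theta(v-x))\,d\theta$. The integral is strictly increasing in $v\ge0$, because $k''$ is strictly increasing.
\end{proof}

\section{Proofs}

\noindent\textbf{Proof of Theorem~\ref{thm:transform}.}
The minimum defining $\varphi(v)$ is attained in $[0,v]$. Lower semicontinuity and the bounds $0\le\varphi\le\id$ follow. For all $u$ and $v$,
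\[
\min\{q,u\}+a\gamma(u,v)\ge\min\{q,\varphi(v)\}.
\]
Equality holds at $u=v$ if $\varphi(v)\ge q$, and at the smallest minimizer otherwise. The smallest minimizer is Borel in $v$: it is at most $t$ exactly when the lower semicontinuous function $\min_{u\le t}\{u+a\gamma(u,v)\}$ equals $\varphi(v)$. Integrating proves the identity.

To realize a given $\varphi$, set $\gamma(0,v)=\varphi(v)/a$ and $\gamma(v,v)=0$, and let $\gamma=\infty$ elsewhere. For a displacement cost,
\[
\varphi(v)=v+\min_{0\le z\le v}\{ah(z)-z\}=\min_{z\ge0}\{(v-z)^++ah(z)\}.
\]
These two expressions give the two monotonicity claims. The first also gives \eqref{eq:phi}: a convex function decreases until its derivative becomes nonnegative, and a concave function is minimized at an endpoint. \hfill$\square$

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
Lemmas~\ref{lem:cert} and~\ref{lem:exist}, together with \eqref{eq:upper}, give the equivalence of (i) and (iii) and the final sentence.

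The function $\check m_w$ is convex, nonnegative and bounded, hence decreasing. Its supporting lines at $\xi(w)>0$ therefore have the form $q-\lambda\xi$ with $q,\lambda\ge0$. A line of this form lies below $m_w$ exactly when $q-\lambda(v-w)^2$ is admissible. Consequently,
\begin{equation}\label{eq:env}
\kappa\,\check m_w(\xi(w))=\max\{B(P):P\text{ admissible with vertex }w\},
\end{equation}
and the maximizers correspond to the supporting lines.

By Lemma~\ref{lem:cert}(i), the quantity \eqref{eq:env} lies in $[0,V^\star]$. If $V^\star=0$, this proves \eqref{eq:value}. Whenever a positive optimal order exists, its certificate attains $V^\star$ in \eqref{eq:env} with $w\le v_+$. This proves \eqref{eq:value} in the remaining case and shows that (iii) implies (ii). Lemma~\ref{lem:cert}(i) shows that (ii) implies (i).

For quasi-concavity, let $w_1<w<w_2$, and let $P_1,P_2$ attain \eqref{eq:env} at $w_1,w_2$. We may assume that both values are positive. Then $\lambda_1,\lambda_2>0$, because $\varphi(0)=0$. Some convex combination $P$ of $P_1$ and $P_2$ has vertex $w$. It lies below $\varphi$, and its height is at most the same combination of the two heights. By \eqref{eq:B}, $B(P)\ge\min\{B(P_1),B(P_2)\}>0$. In particular $P$ has positive height and is admissible, which proves the claim. \hfill$\square$

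\medskip\noindent\textbf{Proof of Theorem~\ref{thm:tangent}.}
A convex $\varphi$ with $0\le\varphi\le\id$ is continuous and increasing, so $s\ge0$. Also $q_\infty\ge v^\star$, because $\Pi_\infty\le(p-c)q_\infty$.

(i) Let $\ell(v)=\varphi(v^\star)+s(v-v^\star)$. Then $\ell\le\varphi$ and $q=\ell(q_\infty)\ge0$, so $\min\{q,\varphi(v)\}\ge\ell(\min\{q_\infty,v\})$. For $G\in\cA$,
\[
f(q,G)\ge\kappa\ell(0)+s\big(\E_G[\min\{q_\infty,v\}]-(1-\kappa)q_\infty\big)\ge\kappa\ell(0)+s\kappa v^\star=\kappa\varphi(v^\star).
\]

(ii) The set $\cK$ is compact by Prokhorov's theorem, and $f(q,\cdot)$ is continuous and affine. The minimax theorem and the critical-fractile solution give
\begin{equation}\label{eq:quantile}
V^\star=\min_{G\in\cK}\int_0^\kappa\varphi(G^{-1}(t))\,dt .
\end{equation}
Taking $\varphi=\id$ shows that the average of $G^{-1}$ over $(0,\kappa)$ is at least $v^\star$ for every $G\in\cK$, with equality for some $G$.

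By (i) and \eqref{eq:quantile}, (A) implies (B) and (C). Condition (C) implies (D), for instance with $\varphi(v)=\sqrt{1+v^2}-1$. Under (D), a minimizer in \eqref{eq:quantile} gives equality in Jensen's inequality, and $\varphi$ is strictly increasing. Its quantile function therefore equals $v^\star$ on $(0,\kappa)$, which is (A). Under (B), take $\varphi(v)=(v-v^\star)^+$ and $s=0$. Then $0$ is optimal, so a minimizer in \eqref{eq:quantile} has $G^{-1}\le v^\star$ on $(0,\kappa)$. Its average there is at least $v^\star$, so (A) holds.

(iii) Take $G\in\cK$ with $\int_0^\kappa G^{-1}=\kappa v^\star$, and take $G_n\to G$ in the given set. The quantile functions converge almost everywhere and are uniformly bounded on $(0,\kappa)$. Replace each $G_n^{-1}$ on $(0,\kappa)$ by its average there. This is a mean-preserving contraction, and the resulting distributions converge to one that satisfies (A).

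For the mean-variance set, $\cK=\bar\cA$ by Step~1 of Lemma~\ref{lem:exist}, and $\bar\cA$ is closed under contractions. Let $q>0$ be optimal, with certificate parabola $P$. Applying \eqref{eq:B} to $\kappa\delta_{v_-}+(1-\kappa)\delta_{v_+}$ gives
\[
\kappa\varphi(v_-)=B(P)=\kappa P(v_-)+(1-\kappa)(P(v_+)-q).
\]
So $P$ has vertex $v_+$ and touches $\varphi$ at $v_-$. Hence $s=P'(v_-)\in\partial\varphi(v_-)$ and $q=\varphi(v_-)+s(v_+-v_-)/2$, which is \eqref{eq:tangent}. If $0$ is optimal, then $\varphi(v_-)=0$ and $0\in\partial\varphi(v_-)$, so $0$ is also of this form.

(iv) Let $H$ be a two-point distribution with mean $m>0$. Take $\mu$ and $\sigma$ from $\kappa H+(1-\kappa)\delta_w$. As $w\to\infty$,
\[
v_-=m+(1-\kappa)(w-m)-\sqrt{(1-\kappa)\mathrm{Var}(H)+(1-\kappa)^2(w-m)^2}\ \longrightarrow\ m .
\]
The hypothesis and \eqref{eq:upper} give $\varphi(v_-)\le\E_H[\varphi]$ for large $w$. Lower semicontinuity yields $\varphi(m)\le\E_H[\varphi]$, so $\varphi$ is convex. \hfill$\square$

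\medskip\noindent\textbf{Proof of Theorem~\ref{thm:power}.}
Part (i) follows from \eqref{eq:phi} and Theorem~\ref{thm:tangent}(iii), since $\varphi$ is differentiable. For (ii), uniqueness is Lemma~\ref{lem:concave}. We construct certificates in three regimes.

\emph{Regime 1: $a\le\underline a$.} We first find $H_0$ with $\kappa H_0+(1-\kappa)\delta_{w_0}\in\cA$. If $v_-\ge\rho v_+$, take $H_0=\delta_x$. Otherwise consider the signed measure on $\{0,x,w_0\}$ with total mass one and the moments of $\cA$. Lagrange interpolation shows that its masses are
\[
\frac{\E[(v-x)(v-w_0)]}{xw_0},\qquad\frac{\E[v(w_0-v)]}{x(w_0-x)},\qquad\frac{\E[v(v-x)]}{w_0(w_0-x)},
\]
where the expectations may be computed under $\kappa\delta_{v_-}+(1-\kappa)\delta_{v_+}$. The third mass equals $1-\kappa$ by \eqref{eq:w0}.

Let $Z(w)$ be the left side of \eqref{eq:w0} minus its right side. This is an increasing function of $w>0$. With $\bar w=(\mu^2+\sigma^2)/\mu$ and $w'=v_-/\rho<v_+$, we have
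\begin{gather*}
Z(\bar w)=(1-\rho)\bar w\big((1-\kappa)\bar w-\mu\big)<0,\qquad Z(v_+)=\kappa v_-(\rho v_+-v_-)>0,\\
Z(w')=(1-\kappa)\big(w'(w'-v_-)-v_+(v_+-v_-)\big)<0 .
\end{gather*}
The first inequality is equivalent to $v_->0$. Thus $w_0>\bar w$, which makes the second mass positive. Also $v_-<x<w_0<v_+$, which makes the first mass positive. This gives $H_0$ on $\{0,x\}$.

Let $P_0$ be the parabola with vertex $w_0$ that is tangent to $v^r$ at $x$. It has height $C$ and curvature $\lambda_0=rx^{r-1}/(2(w_0-x))$. A direct calculation shows that $P_0(0)$ has the sign of $\rho w_0-x\le0$. By Lemma~\ref{lem:power}, $P_0(v)\le v^r$, and equality holds at the atoms of $H_0$.

The parabola $aP_0$ is tangent to $\id$ exactly when $aC=w_0-1/(4a\lambda_0)$, and the point of tangency is then $2aC-w_0$. The larger root of this equation is $\underline a$, for which the point of tangency is nonnegative. Therefore $aP_0\le\id$ on $\R_+$ if and only if $a\le\underline a$. For such $a$, $(aP_0,H_0)$ is a certificate of height $aC$.

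\emph{Regime 2: $a\ge\overline a$.} Differentiation shows that $P_\infty(v)/v^r$ is maximized over $v>0$ at $\tau$, with maximum $\overline a$. So $(P_\infty,\delta_{v_-})$ is a certificate if and only if $a\ge\overline a$.

\emph{Regime 3: $\underline a<a<\overline a$.} Take a certificate $(P,H)$.

Suppose that $\varphi(v)=av^r$ at every atom of $H$. Then $((\underline a/a)P,H)$ is a certificate for $\underline a$. Lemma~\ref{lem:concave} gives $P=aP_0$, which is not below $\id$, a contradiction.

Suppose instead that $\varphi(v)=v$ at every atom. The nonnegative, strictly convex function $\id-P$ has at most one zero on $\R_+$, so $H$ is a point mass, located left of $w$ by Lemma~\ref{lem:cert}(iv). The moments force $H=\delta_{v_-}$ and $w=v_+$. Then $P=P_\infty$, which contradicts $a<\overline a$.

Hence $H$ has an atom $y$ with $y<ay^r$ and an atom $t$ with $at^r<t$. Tangency to $\id$ at $y>0$ gives
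\[
P(v)=v-\frac{(v-y)^2}{2D},\qquad D=w-y .
\]
Every atom other than $y$ is a positive point where $P(v)=av^r$. By Lemma~\ref{lem:power}, $t$ is the only one. Put $s=P'(t)=art^{r-1}\in(0,r)$. Then $t-y=(1-s)D$ and $t(1-s/r)=t-at^r=(1-s)^2D/2$. These are the stated formulas, and $y>0$ is equivalent to $s>r/(2-r)$. By Lagrange interpolation on $\{y,t,w\}$, the system \eqref{eq:s} says that the mass at $w$ is $1-\kappa$ and that the other two masses are nonnegative. So \eqref{eq:s} has a solution.

Conversely, any solution defines such a parabola, tangent to $\id$ at $y>0$ and to $av^r$ at $t$. Since $P(0)<0$, Lemma~\ref{lem:power} shows that it is admissible. We obtain a certificate of height $(y+w)/2$. \hfill$\square$

\medskip\noindent\textbf{Proof of Proposition~\ref{prop:scarf}.}
Let $q>0$ be optimal, let $(P,H)$ be a certificate for it, and let $x$ be the smallest atom of $H$. By Lemma~\ref{lem:cert}(iv), $G=\kappa H+(1-\kappa)\delta_w$ is carried by $[x,w]$. Hence $\E_G[(v-x)(w-v)]\ge0$. Using $w\le v_+$,
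\[
(\mu-v_-)(v_+-\mu)=\sigma^2\le(\mu-x)(w-\mu)\le(\mu-x)(v_+-\mu).
\]
Thus $x\le v_-$. Since $\varphi-\id$ is decreasing and $P$ touches $\varphi$ from below at $x$, we have $P'(x)\le1$. Therefore
\[
q=\varphi(x)+P'(x)\frac{w-x}2\le\frac{x+w}2\le q_\infty.\qquad\square
\]

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:mono}.}
If $v_-\le0$, then $q^\star_\alpha=0$ for all $\alpha$. So we assume $v_->0$.

If $h$ is convex, then $e\ge1$. By Theorem~\ref{thm:tangent}(iii), $q^\star_\alpha=\varphi(v_-)+\varphi'_-(v_-)(q_\infty-v_-)$. Both terms increase with $a$ by \eqref{eq:phi}.

Now let $h\not\equiv0$ be concave, and write $q(a)$ for the unique optimal order. Note that $h(v)/v$ is decreasing, that $0\le e\le1$, and that $e(t)=1$ only if $h$ is linear on $[0,t]$.

\smallskip\emph{Sufficiency, Step 1: reduction.} Assume that $e$ avoids $(1/2,1)$. Let $\mathcal S$ be the set of $a$ for which some certificate has $\varphi_a=ah$ at every atom of $H$. If $a\in\mathcal S$ and $a'<a$, multiplying the parabola by $a'/a$ gives a certificate of the same kind for $a'$. So $\mathcal S$ is empty or an initial interval, and $q(a)$ is proportional to $a$ on it. By continuity, it suffices to prove $q(a_1)\le q(a_2)$ for $a_1<a_2$ outside $\mathcal S$.

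Take certificates $(P_j,H_j)$ with heights $q_j$ and vertices $w_j$, and put $G_j=\kappa H_j+(1-\kappa)\delta_{w_j}$. Each $H_j$ has an atom $y_j$ with $y_j<a_jh(y_j)$. Thus $y_j>0$ and
\[
P_j(v)=v-\frac{(v-y_j)^2}{2D_j},\qquad w_j=y_j+D_j,\qquad q_j=y_j+\frac{D_j}2,\qquad P_j'(v)=\frac12-\frac{v-q_j}{D_j}.
\]
Let $T_j$ be the set of the other atoms of $H_j$. If $T_1$ is empty, then $(P_1,H_1)$ is also a certificate for $a_2$, so $q_1=q_2$. If $T_2$ is empty, then $q_2=q_\infty\ge q_1$ by Proposition~\ref{prop:scarf}. So assume that both are nonempty, and put $t_j=\min T_j$.

Every $t\in T_j$ is positive and satisfies $P_j(t)=a_jh(t)<t$. Since $a_jh(y_j)>y_j$, we have $t>y_j$, and $h$ is not linear on $[0,t]$. Hence $e(t)\le1/2$, and
\[
0\le P_j'(t)=e(t)\,\frac{a_jh(t)}t<\frac12 .
\]
This shows that $T_j\subset(q_j,w_j]$. Also $y_1<t_2$, because $a_2h(y_1)>y_1$ and $a_2h(t_2)<t_2$.

\smallskip\emph{Sufficiency, Step 2: comparison.} Suppose that $q_1>q_2$, and put $R=P_2-P_1$. Then
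\[
R(t_2)\ge(a_2-a_1)h(t_2)>0,\qquad R(w_1)\le q_2-q_1<0 .
\]
We derive a contradiction in each of three cases.

\emph{Case $y_1=y_2$.} Here $R$ is a multiple of $(v-y_1)^2$ and cannot take both signs.

\emph{Case $y_2<y_1$.} At the points $y_2<y_1<t_2$, the quadratic $R$ has signs $+,-,+$. It is therefore positive on $[t_2,\infty)$, so $w_1<t_2$. Then $G_1$ is carried by $(y_2,t_2)$, while $G_2$ gives this interval no mass. The quadratic $(v-y_2)(v-t_2)$ has negative mean under $G_1$ and nonnegative mean under $G_2$. This is impossible, since $G_1$ and $G_2$ have the same first two moments.

\emph{Case $y_1<y_2$.} Now $w_2<w_1$ and $D_2<D_1$. We claim that $\max T_2\le t_1$. Suppose that some $t\in T_2$ exceeds $t_1$, and put $W=P_2-(a_2/a_1)P_1$. Since $P_j\le a_jh$ with equality on $T_j$, we have $W(t_1)\le0\le W(t)$. But on $[t_1,t]\subset(q_1,w_2]$ the formula for $P_j'$ gives $0\le P_2'<P_1'$. So $W$ is strictly decreasing there, which proves the claim.

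Let $Q(v)=(v-y_1)(v-t_1)$. Then $\E_{H_1}[Q]\ge0$. The distribution $H_2$ is carried by $(y_1,t_1]$ and charges $y_2<t_1$, so $\E_{H_2}[Q]<0$. Finally, $Q(w_2)\le Q(w_1)$, because $Q$ is convex, $y_1<w_2<w_1$, and $Q(y_1)=0\le Q(w_1)$. Hence $\E_{G_2}[Q]<\E_{G_1}[Q]$, again contradicting the equality of moments.

\smallskip\emph{Necessity.} Suppose that $e$ takes a value in $(1/2,1)$. By right-continuity it does so throughout an interval. A concave function is twice differentiable almost everywhere, so we can choose $x$ in this interval at which $h$ has a second-order expansion. Together with $h\ge0$, this gives a constant $L$ such that
\[
h(v)\ge h(x)+h'(x)(v-x)-L(v-x)^2\qquad\text{for all }v\ge0 .
\]
Let $a_2=x/h(x)$. For $a_1<a_2$, put $g=x-a_1h(x)>0$, $s=a_1h'(x)$, $\lambda=(1-s)^2/(4g)$, and
\[
P(v)=x-g+s(v-x)-\lambda(v-x)^2 .
\]
Fix $a_1$ so close to $a_2$ that $s\in(1/2,1)$ and $\lambda\ge a_1L$. Then $P\le a_1h$, with equality at $x$. Also $P\le\id$, because $\id-P$ has zero discriminant. The vertex of $P$ is $w=x+s/(2\lambda)$, and its height is
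\[
q_1=x+g\Big(\frac{s^2}{(1-s)^2}-1\Big)>x .
\]
For each $\kappa\in(0,1)$, let $\mu$ and $\sigma$ be the mean and standard deviation of $\kappa\delta_x+(1-\kappa)\delta_w$. Then $(v_-,v_+)=(x,w)$, and $(P,\delta_x)$ is a certificate for $a_1$. So $q(a_1)=q_1$ for every $\kappa$.

We claim that $q(a_2)<q_1$ when $\kappa$ is close to $1$. Otherwise there are $\kappa_n\uparrow1$ and certificates $(P_n,H_n)$ for $a_2$ with heights $\hat q_n\ge q_1$. Their vertices satisfy
\[
x<q_1\le\hat q_n\le\varphi_{a_2}(w_n)\le w_n\le w .
\]
Under the $n$th ambiguity set, $\E[(v-x)^2]=(1-\kappa_n)(w-x)^2\to0$. Hence $H_n$ has an atom $x_n$ with $x_n\to x$. The curvatures $\lambda_n=(\hat q_n-\varphi_{a_2}(x_n))/(w_n-x_n)^2$ are then bounded. Along a subsequence, $P_n$ converges to a polynomial that lies below $\varphi_{a_2}$ and touches it at $x$. This is impossible, since $\varphi_{a_2}$ has left derivative $1$ and right derivative $e(x)<1$ at $x$.

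Thus $q(a_2)<q(a_1)$ for some $\kappa$. Taking $c=(1-\kappa)p$ and $\alpha_j=pa_j$ completes the proof. \hfill$\square$

\medskip\noindent\textbf{Proof of Proposition~\ref{prop:sample}.}
Put $\epsilon=\sqrt{\log(2/\eta)/(2N)}$. By the Dvoretzky--Kiefer--Wolfowitz inequality (Massart 1990), with probability at least $1-\eta$ the measures $\hat G$ and $G_0$ differ by at most $\epsilon$ on every half-line. Now $\min\{q,\varphi(v)\}=\int_0^q\mathbf 1\{\varphi(v)>x\}\,dx$, and $\varphi$ is increasing. On this event, therefore, $f(q,G_0)\ge f(q,\hat G)-q\epsilon$ for all $q$ and $\alpha$.

The empirical distribution belongs to the estimated ambiguity set, so $pf(\hat q_\alpha,\hat G)\ge\hat\Pi_\alpha$. Theorem~\ref{thm:transform} gives $\E_F[\pi(q,u)]\ge pf(q,G_0)-\alpha d_\gamma(F,G_0)$. Combining the three inequalities proves the bound. The last claim follows from $0\le\hat\Pi_\alpha\le p\hat\mu-c\hat q_\alpha$. \hfill$\square$

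\medskip\noindent\textbf{Proof of Proposition~\ref{prop:psi}.}
The proofs of Lemma~\ref{lem:cert}(i)--(iii), Lemma~\ref{lem:exist} and Theorem~\ref{thm:main}, apart from the bound $w\le v_+$, use only the following properties of the square. Each holds for $\psi$.
\begin{enumerate}
\item[(a)] The set $\{G:\E_G[v]=\mu,\ \E_G[\psi]\le b\}$ is compact, because $\psi$ is superlinear.
\item[(b)] As $M$ ranges over $[\mu,\infty)$, $\E_{G_M}[\psi]$ takes every value in $[\psi(\mu),\infty)$. This gives density in total variation. Applied to nearby means, it shows that $(\mu,b)$ is an interior moment pair.
\item[(c)] If $\lambda\psi$ plus an affine function is nonnegative on $\R_+$, then $\lambda\ge0$. If it also vanishes at $w>0$, it equals $\lambda\Delta(\cdot,w)$. The function $\Delta(\cdot,w)$ vanishes only at $w$, and its mean over the ambiguity set is $\kappa\xi(w)>0$.
\item[(d)] Convex combinations of $q_j-\lambda_j\Delta(\cdot,w_j)$ with $\lambda_j>0$ have the same form. Their vertices fill $[w_1,w_2]$, because $\psi'$ is continuous and strictly increasing. \hfill$\square$
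\end{enumerate}

\medskip\noindent\textbf{Proof of Proposition~\ref{prop:gelbrich}.}
For the quadratic cost and $G\in\cA$, $d_\gamma(F,G)\ge(\mu_F-\mu)^2+(\sigma_F-\sigma)^2$ (Gelbrich 1990). So the new optimal value is at most $\Pi^\star$, and the order $0$ attains it if $\Pi^\star=0$.

Let $q>0$ be optimal for the quadratic cost, with certificate parabola $P$. For all $u\ge0$ and all real $v$,
\[
P(v)\le\min\{q,u\}+a(u-v)^2 .
\]
For $v\ge0$ this follows from $P\le\min\{q,\varphi\}$, and for $v<0$ from $P(v)\le P(0)\le0$. Given $u\sim F$ with finite variance, write $u=\mu_F+\sigma_F\zeta$, where $\zeta$ has mean $0$ and variance $1$. Take $v=\mu+\sigma\zeta$. Then $\E[(u-v)^2]=(\mu_F-\mu)^2+(\sigma_F-\sigma)^2$ and $\E[P(v)]=B(P)+(1-\kappa)q$. Taking expectations shows that the new objective at $q$ is at least $pB(P)=\Pi^\star$. \hfill$\square$

\end{document}
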